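\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\G}{\mathcal G}
\newcommand{\oo}{\mathcal O}
\newcommand{\mi}{\widetilde M}

\begin{document}

\title{Rigidity and non rigidity of pseudo-Anosov flows\\ transverse to foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent
{\bf Abstract} $-$ A foliation with one sided branching is almost transverse to at most one pseudo-Anosov flow, and an $\R$-covered foliation to at most two. With two sided branching this rigidity fails, even in closed hyperbolic $3$-manifolds. We construct a taut foliation transverse to two non conjugate pseudo-Anosov flows, neither of which has perfect fits. We also construct depth one foliations transverse to arbitrarily many pseudo-Anosov flows.}

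\section{Introduction}

A fibration of a closed $3$-manifold $M$ over the circle is transverse to at most one pseudo-Anosov flow. This article studies how much of that uniqueness survives for other foliations.

Flows are counted up to {\em conjugacy}, meaning a homeomorphism which sends orbits to orbits, possibly reversing their direction. Pseudo-Anosov flows are topological ones. They include Anosov flows and have no $1$-prongs. A flow is {\em transverse} to a foliation if locally the orbits and leaves are the two factors of a product. It is {\em almost transverse} if it becomes transverse after a dynamic blow up of some singular orbits (possibly none) into invariant trees of annuli; see \cite[Section 2]{LT}.

Let $\G$ be a Reebless foliation and $\widetilde\G$ its lift to the universal cover $\mi$. Then $\G$ is {\em $\R$-covered} if the leaf space of $\widetilde\G$ is a line. Otherwise the leaf space branches in one or in both transverse directions, and $\G$ has {\em one sided} or {\em two sided branching}.

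Fenley \cite{Fe1} proved that an $\R$-covered foliation is transverse to at most two pseudo-Anosov flows. When there are two, one is an $\R$-covered Anosov flow, that is, an Anosov flow whose stable and unstable foliations are $\R$-covered. Landry and Taylor \cite{LT}, extending work of Huang \cite{Hu}, treated finite depth foliations of atoroidal manifolds. They showed that there are finitely many almost transverse pseudo-Anosov flows, and that if one of these has no perfect fits then it is the only one. They present the second statement as the finite depth case of a conjecture of Landry, Minsky and Taylor \cite[Conjecture 1.4]{LMT}. Gabai and Li \cite{GL} showed that a closed hyperbolic $3$-manifold has only finitely many pseudo-Anosov flows.

Our first result extends Fenley's bound to one sided branching and to almost transverse flows.

\medskip\noindent
{\bf Theorem A} $-$ {\em Let $\G$ be a Reebless foliation of a closed $3$-manifold, without two sided branching. Up to conjugacy, the pseudo-Anosov flows almost transverse to $\G$ consist of:

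1) at most one flow which is not an $\R$-covered Anosov flow, and this flow has no perfect fits;

2) at most one $\R$-covered Anosov flow, and none unless $\G$ is $\R$-covered.}
\medskip

By the existence theorem of Calegari \cite{Ca} (see also \cite[Theorem H]{Fe2}), a foliation with one sided branching in an atoroidal manifold therefore has exactly one almost transverse pseudo-Anosov flow.

The next two results show that the hypothesis on branching cannot be dropped.

\medskip\noindent
{\bf Theorem B} $-$ {\em For any distinct integers $p,q\geq1$ there is a taut foliation of a closed hyperbolic $3$-manifold which is transverse to two pseudo-Anosov flows without perfect fits. Each flow has four singular orbits. These have $p+2$ prongs for one flow and $q+2$ prongs for the other, so the flows are not conjugate.}

\medskip\noindent
{\bf Theorem C} $-$ {\em For every $n$ there is a taut, depth one foliation of a closed hyperbolic $3$-manifold which is transverse to $n$ pairwise non conjugate pseudo-Anosov flows.}
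\medskip

By Theorem B, the uniqueness theorem of Landry and Taylor is false for general taut foliations. It remains false if $\R$-covered foliations are excluded and both flows are required to have no perfect fits. By Theorem C, their finiteness theorem has no universal bound. We do not know whether a foliation can be transverse to three non conjugate flows without perfect fits.

Here is the plan. Section 2 lists the known results we need. In section 3 we show that two non conjugate flows without perfect fits must have closed orbits freely homotopic to the inverses of each other. In the absence of two sided branching this cannot happen, which leads to Theorem A. Section 4 describes a family of explicit Anosov flows. In section 5 we Dehn fill the complement of two families of curves in a product $S\times S^1$. For the first flow, the curves of one family are closed orbits and those of the other are twisting curves transverse to the flow. For the second flow the roles are exchanged. A single twisted closed $1$-form is positive on both flows. Theorem C is proved in section 6.

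\section{General facts about pseudo-Anosov flows}

A general reference is \cite{BM}. Let $\Phi$ be a pseudo-Anosov flow in a closed, connected manifold $M$. The orbit space $\oo$ of the lifted flow is a plane with stable and unstable foliations. It compactifies equivariantly to a disk $\oo\cup\partial\oo$, in which the rays of a leaf converge to distinct ideal points \cite{Fe2}. Call $g\in\pi_1(M)$ {\em positive} for $\Phi$ if it translates some lifted orbit forward.

A {\em lozenge} is a properly embedded, product foliated rectangle in $\oo$ with two opposite corners removed. Its interior contains no singular point. It is {\em periodic} if a non trivial element preserves it and fixes its two remaining corners.

\begin{itemize}
\item[(F1)] \cite{Fe3,Fe4} An element preserving a stable leaf fixes a point in it. Two fixed points of a non trivial element are joined by a finite chain of periodic lozenges. A non trivial element fixing the corners of a lozenge translates one forward and the other backward. The flow has perfect fits if and only if it has a periodic lozenge.

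\item[(F2)] \cite{BM} An $\R$-covered Anosov flow is a suspension or is {\em skewed}. Consider either of its leaf spaces, and the subgroup $\Gamma$ of $\pi_1(M)$ preserving its orientation. The orbits of $\Gamma$ are unbounded in both directions. For a suspension, $\Gamma$ contains a dense group of translations, and all Anosov flows in $M$ are conjugate. A skewed flow has periodic lozenges, and $\Gamma$ commutes with $t\mapsto t+1$ in a suitable coordinate. In this case the pairs $s<t<s+1$ for which $\{s,t\}+\Z$ is the fixed set of an element of $\Gamma$ are dense among all such pairs.

\item[(F3)] \cite{BBM} If $\Phi$ is not an $\R$-covered Anosov flow, then $\pi_1(M)$ acts minimally on $\partial\oo$.

\item[(F4)] \cite{Fe2} Suppose $\Phi$ has no perfect fits and is not a suspension Anosov flow. Then $\pi_1(M)$ is Gromov hyperbolic with boundary $S^2$, and $\Phi$ is quasigeodesic. Distinct leaves in $\oo$ share no ideal point. There is a continuous equivariant surjection $e:\partial\oo\to S^2$, which identifies two distinct points exactly when they are ideal points of the same stable or unstable leaf. The forward (backward) endpoint of an orbit depends continuously on the orbit, and is the image of the ideal points of its stable (unstable) leaf.

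\item[(F5)] (Closing lemma \cite{BM}) Let $x_i$ escape forward along a lifted orbit, and suppose $g_i(x_i)$ converges, with $g_i\in\pi_1(M)$. After passing to a subsequence, $g_j^{-1}g_i$ is positive whenever $i<j$. (If the limit is singular, one takes the subsequence in a single quadrant.)

\item[(F6)] \cite{BFM} Consider two pseudo-Anosov flows in $M$. Suppose $\pi_1(M)$ is Gromov hyperbolic or both flows are skewed. If the same elements of $\pi_1(M)$ have fixed points in the two orbit spaces, then the flows are conjugate.

\item[(F7)] \cite{Fe5} If a $\Z^2$ subgroup of $\pi_1(M)$ acts freely on $\oo$, then $\Phi$ is a suspension Anosov flow.
\end{itemize}

\section{Foliations without two sided branching}

We begin with a criterion which involves no foliation. The sets $Z^\pm$ in its proof form the zipper of Calegari and Loukidou \cite{CL}.

\begin{proposition}\label{crit}
Let $\Phi,\Psi$ be pseudo-Anosov flows in $M$ without perfect fits, and not suspension Anosov flows. Suppose no positive element for $\Phi$ is the inverse of a positive element for $\Psi$. Then $\Phi$ and $\Psi$ are conjugate.
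\end{proposition}

\begin{proof}
Let $Z^+_\Phi,Z^-_\Phi\subset S^2$ be the sets of forward and backward endpoints of orbits of $\Phi$, and likewise for $\Psi$. They are connected by (F4). They are dense because they are invariant.

We first show that $Z^+_\Psi\cap Z^-_\Phi=\emptyset$. Otherwise a forward ray of $\Psi$ and a backward ray of $\Phi$ are a bounded distance apart. Choose $x_i,y_i$ escaping along these rays, with $d(x_i,y_i)$ bounded. Up to a subsequence there are $g_i$ such that both $g_i(x_i)$ and $g_i(y_i)$ converge. Apply (F5) to $\Psi$ and to the reverse of $\Phi$. Some $g_j^{-1}g_i$ is positive for $\Psi$ and has inverse positive for $\Phi$, contradiction.

Now let $l$ be a properly embedded line in a stable leaf of the orbit space of $\Phi$, and let $z\in Z^+_\Phi$ be the image of its ideal points. These points cut $\partial\oo$ into closed arcs $I_1,I_2$. Stable leaves do not cross, so (F4) gives
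$$e(I_1)\cup e(I_2)=S^2,\qquad e(I_1)\cap e(I_2)\subset\{z\}\cup Z^-_\Phi .$$
Neither $e(I_1)$ nor $e(I_2)$ is all of $S^2$, since each misses the endpoint of any other stable leaf on the opposite side of $l$. The dense set $Z^+_\Psi$ is therefore contained in neither. Being connected, it meets their intersection. Hence $z\in Z^+_\Psi$. By symmetry $Z^+_\Phi=Z^+_\Psi$.

By (F1) and (F4), an element has a fixed point in the orbit space of one of the flows if and only if it fixes a point of the corresponding set $Z^+$. Now (F6) applies.
\end{proof}

Let $\G$ be as in Theorem A. We may assume it is transversely oriented, since otherwise there is no transverse flow. A leaf $L$ of $\widetilde\G$ separates $\mi$ into open sides $L^+$ and $L^-$. Write $L<E$ if a positive transversal runs from $L$ to $E$. The hypothesis on branching means that, for a suitable transverse orientation,
$$\text{any two leaves have a common upper bound.}\eqno(*)$$
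We direct all flows so that they cross $\G$ positively.

Let $\Phi$ be almost transverse to $\G$, with transverse blow up $\Phi^\sharp$ and corresponding orbit space $\oo^\sharp$. Let $P_L\subset\oo^\sharp$ be the set of orbits meeting $L^+$. It is open and connected, and it decreases as $L$ increases. By compactness of $M$, an orbit passing close enough to a point of $\mi$ crosses the leaf through that point. Therefore an orbit forward asymptotic to an orbit in $P_L$ is itself in $P_L$. The analogous statements hold for $L^-$ and backward asymptotic orbits.

\begin{lemma}\label{up}
If $\Phi$ is not an $\R$-covered Anosov flow, then $P_L=\oo^\sharp$ for every $L$.
\end{lemma}

\begin{proof}
Suppose the complement of $P_L$ is not empty. It is closed and saturated by forward asymptotic classes, so it contains a properly embedded line in a stable leaf. (In a blown up leaf it contains a vertex of the finite blow up tree. Every vertex has at least two incoming edges or prongs, and following these backward produces the line.) The connected set $P_L$ lies on one side of this line. It follows that $P_L$ misses a half plane $H$ bounded by a non singular stable leaf.

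The closure of the image of $H$ in $\oo\cup\partial\oo$ is a neighborhood of some point of $\partial\oo$. By (F3) and compactness of $\partial\oo$, finitely many translates $g_1H,\dots,g_kH$ cover the complement of a compact subset of $\oo^\sharp$. By $(*)$ there is a leaf $E$ above all the $g_iL$. Then $P_E$ misses every $g_iH$ and so has compact closure. But $P_E$ contains entire stable leaves, contradiction.
\end{proof}

\begin{lemma}\label{sign}
Suppose $\Phi$ and $\Psi$, possibly equal, both satisfy the conclusion of lemma \ref{up}. Then no positive element for $\Phi$ is the inverse of a positive element for $\Psi$.
\end{lemma}

\begin{proof}
If $g$ is positive for $\Phi$, then some $g^k$ with $k>0$ translates an orbit of $\Phi^\sharp$ forward. If this orbit crosses a leaf $F$, then it crosses all leaves above $F$, so $g^k$ moves all those leaves up. If $g^{-1}$ were positive for $\Psi$, a positive power of $g$ would move down all leaves above some leaf $F'$. This contradicts $(*)$.
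\end{proof}

\begin{lemma}\label{rcov}
If $\G$ is transverse to an $\R$-covered Anosov flow $\Phi$, then $\G$ is $\R$-covered. Any two such flows are conjugate.
\end{lemma}

\begin{proof}
Let $J_L$ be the open interval of unstable leaves meeting $L^-$. Every orbit in one of these leaves has a backward ray in $L^-$. So if $J_L$ meets $J_E$, then some leaf $F$ lies in $L^-\cap E^-$. A transversal from $F$ to a common upper bound of $F,L,E$ crosses both $L$ and $E$. Hence $L,E$ are comparable and $J_L,J_E$ are nested. To prove that $\G$ is $\R$-covered it suffices to show that no two of these intervals are disjoint.

Two of them cannot be opposite half lines, since by (F2) we could translate one to overlap the other without nesting. Suppose $J_L=(a,b)$ is bounded. We find $g$ with $a<g(a)<b<g(b)$, which again contradicts nesting. For a suspension take a small translation. For a skewed flow take $g$ with fixed set $\{s,t\}+\Z$, where $[s,t]\subset(a,b)$ and $[s,t]+\Z$ misses $a$ and $b$. Either $g$ or $g^{-1}$ moves all points outside $[s,t]+\Z$ to the right, and this element works. So $\G$ is $\R$-covered.

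For uniqueness we may assume by (F2) that the flows are skewed. Consider the nested intervals $I_L$ of stable leaves of $\Phi$ meeting $L^+$. None is bounded, as it would have a disjoint translate. They are not all equal to $\R$, by lemma \ref{sign} and the existence of periodic lozenges. So we can write $I_L=(-\infty,c(L))$, with $c$ monotone, equivariant and somewhere finite. In fact $c$ is finite everywhere. Otherwise the boundary of $\{c=\infty\}$ would be a leaf invariant under $\pi_1(M)$, which is impossible as $M$ is closed and aspherical.

If $g$ fixes a leaf $L$, then it fixes $c(L)$. If $g$ fixes no leaf, then $g^n(L)$ is unbounded in both directions. So is $g^n(c(L))$, because the image of $c$ is invariant, and then $g$ fixes no stable leaf. Thus the elements with a fixed point in $\oo$ are those fixing a leaf of $\widetilde\G$. This does not depend on $\Phi$, so (F6) applies.
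\end{proof}

\begin{proof}[Proof of Theorem A]
Part 2) is lemma \ref{rcov}. Let $\Phi,\Psi$ be flows as in part 1). Lemmas \ref{up} and \ref{sign}, applied to each flow by itself, show with (F1) that there are no perfect fits. Applied to the pair, they give the hypothesis of proposition \ref{crit}.
\end{proof}

\section{Anosov flows from branched covers of the torus}

The flows below are of the type constructed by Bonatti and Langevin \cite{BL} and by Barbot and Fenley \cite{BF}. We need a model with an explicit criterion for hyperbolicity.

Let $S$ be a closed connected surface with a branched covering onto $(\R/2\Z)\times(\R/R\Z)$, with local degrees at most two. Let $x,y$ be the pulled back coordinates. The critical points are called {\em vertices}, and each is given a sign. The preimages of $|x|\leq1/4$ and $|x-1|\leq1/4$ are the {\em strips}. We assume:
\begin{itemize}
\item The vertices are interior to the strips, and the covering is trivial outside the strips. No horizontal segment in a strip has vertices at both ends.
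\item Cutting the strips along the horizontal segments issuing from vertices leaves rectangles, called {\em bands}. Each band has one vertex on its top side and one on its bottom side, and these have opposite signs.
\end{itemize}
A band is {\em rising} if its positive vertex is on top, and {\em falling} otherwise.

Let $\nu$ equal the flat distance to the vertex near each vertex, equal $1$ outside small disks in the strips, and be smooth and positive away from the vertices. The field $V=\nu\,\partial_x$ is smooth and has a linear saddle at each vertex: if $x+iy=\omega^2$ in centered coordinates, it is $\dot\omega=\bar\omega/2$. It preserves the smooth area form $dx\wedge dy/\nu$.

Choose a smooth function $k\geq0$, supported in the interior of the strips, equal to $1$ near the vertices, and not identically zero on any horizontal segment crossing a band. Let $\tau(y)=\int k\,dx/\nu$, integrated along such a segment. Near a side $y=y_0$ of the band, $\tau(y)+2\log|y-y_0|$ is smooth up to $y_0$.

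On each band choose a smooth function $f(y)$ which, near each horizontal side, equals $\tau$ times the sign of the vertex on that side. Then $h=kf/\tau$ extends smoothly to $S$. It vanishes outside the strips, and near a vertex it equals the sign of that vertex. Call $f$ {\em admissible} if
$$f'>4\ \text{ on rising bands},\qquad f'<0\ \text{ on falling bands}.$$
By the behavior of $\tau$, admissible functions exist with the zero in each band prescribed arbitrarily.

Let $u\geq0$ be smooth and $1$-periodic, supported in $[3/8,5/8]+\Z$, with integral $1$ over a period. Put $U(x)=\int_0^xu$. For an integer $q\geq1$ define
$$W=(S\times\R)\,/\,(x,y,\zeta)\sim(x,\ y+qR\,U(x),\ \zeta-qR).$$
The map of $S$ used here is a product of Dehn twists, equal to the identity on the strips. The vector field
$$X=V-\zeta\,u(x)\,\partial_y+h\,\partial_\zeta$$
descends to $W$. It is non singular and volume preserving. Crossing a band adds $f(y)$ to $\zeta$ and keeps $y$ fixed. Passing from one strip to the next adds $-\zeta$ to $y$ and keeps $\zeta$ fixed. Each vertex gives a hyperbolic closed orbit, which we call a {\em vertex orbit}.

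\begin{lemma}\label{anosov}
If $f$ is admissible then $X$ is Anosov.
\end{lemma}

\begin{proof}
A non singular volume preserving flow is Anosov if no nonzero vector of $TW/\R X$ has a bounded orbit \cite{Se,Do}. Let $\xi$ have a bounded orbit. We may assume it does not lie over a vertex orbit. The visits of the underlying orbit to the strips are then indexed by an interval $I\subset\Z$ with at least two elements.

During the $n$th visit $\eta_n=dy(\xi)$ is well defined and constant, and the $\eta_n$ are bounded. Write $\xi=\eta_n\partial_y+\theta_n\partial_\zeta$ at the exit from this visit. Then $\eta_{n+1}=\eta_n-\theta_n$ and $\theta_n=\theta_{n-1}+f'\eta_n$. So for $n$ interior to $I$,
\begin{equation}\label{rec}
\eta_{n+1}+\eta_{n-1}=(2-f')\,\eta_n .
\end{equation}
If $n$ is an endpoint of $I$, the orbit lies in the stable or unstable manifold of a vertex orbit. Boundedness forces $\xi$ to be tangent to that manifold, so $\eta_n=0$.

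As $|f'|\to\infty$ at the sides of the bands, $|2-f'|\geq2+\epsilon$ for a fixed $\epsilon>0$. Hence $(2+\epsilon)\sup|\eta_n|\leq2\sup|\eta_n|$. All the $\eta_n$ vanish, so the $\theta_n$ do too, and $\xi=0$.
\end{proof}

We recall Fried surgery \cite{Fr,BM}. Blow up a closed orbit to its torus of normal directions, and collapse the fibers of a circle fibration of this torus transverse to the flow. If a fiber meets the trace of the unstable manifold in $j\geq2$ points, the result is a pseudo-Anosov flow and the new orbit has $j$ prongs.

\begin{lemma}\label{corner}
Let $\Phi$ be obtained from the Anosov flow $X$ by Fried surgery on finitely many closed orbits, or by a finite cover branched along them. Suppose all these orbits become singular. Then the corners of any periodic lozenge of $\Phi$ come from vertex orbits of opposite signs.
\end{lemma}

\begin{proof}
Let $g\neq1$ preserve the lozenge and its corners. Take the union of the orbits in the open lozenge, modulo $g$, and a loop generating its fundamental group. This loop avoids the singular orbits, so it gives a loop $\gamma$ in $W$.

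Push $\gamma$ toward either corner. By (F1), it is freely homotopic in $W$ to a positive multiple of the $X$-orbit corresponding to one corner, and to a negative multiple of that corresponding to the other. (At a surgered corner, push it onto a closed orbit in the blow up torus. This covers the original orbit positively.)

The closed form $dx$ on $W$ has positive integral on every closed orbit except the vertex orbits, where the integral is zero. So both corners come from vertex orbits. Integrating $d\zeta$ shows that their signs are opposite.
\end{proof}

\section{Two transverse flows without perfect fits}

We now prove Theorem B. The foliation is modeled on the invariant foliation of one of Thurston's products of Dehn twists \cite{Th}, with its singular orbits replaced by stacks of saddles in the manner of Gabai. The stacks point alternately up and down. Transversely affine foliations of surface bundles go back to Meigniez \cite{Me}.

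Let $S$ be the double cover of $\R^2/(2\Z)^2$ branched at the four integer points and trivial over the circles $x=1/2$ and $y=1/2$. It is then trivial over $x=3/2$ and $y=3/2$ too. Give the vertex over $(i,j)$ the sign $(-1)^{i+j}$. The assumptions of section 4 hold with $R=2$.

\subsection*{The foliation}

Put $C=[1/4,3/4]+\Z$. In $S\times(\R/\Z)$, with last coordinate $z$, the components of
$$\{y\in C,\ |z|\leq1/8\}\qquad\text{and}\qquad\{x\in C,\ |z-1/2|\leq1/8\}$$
are called {\em $x$-tubes} and {\em $y$-tubes} respectively. There are four of each, and they are disjoint solid tori. Let $N$ be the closure of their complement and $\widehat N$ its preimage in $S\times\R$.

Let $\lambda>1$ solve $(\lambda-1)^2=4pq\lambda$, and choose $a,b>0$ with
\begin{equation}\label{ab}
(\lambda-1)b=2pa,\qquad(\lambda-1)a=2q\lambda b .
\end{equation}
For $n\in\Z$ put $A(z)=\lambda^{-n}a$ when $|z-n|<1/2$, and $B(z)=\lambda^{-n}b$ when $n<z<n+1$. Choose smooth functions on $\R$ as follows.
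\begin{itemize}
\item $w$ is $1$-periodic with integral $1$ over a period, positive in the interior of $C$, and zero elsewhere.
\item $\rho(t+1)=-\rho(t)$, with $\rho>0$ on $(-1/2,1/2)$ and $\rho=1$ on $[-3/8,3/8]$.
\item $\chi$ is $1$-periodic, with $\chi'>0$ on $[-3/8,3/8]$.
\end{itemize}
Define on $\widehat N$
$$\Omega_0=A(z)w(x)\,dx+B(z)w(y)\,dy,\qquad\Omega=\Omega_0+c\;d(\lambda^{-z}Q),$$
where $Q=-\rho(x)\rho(y)+c'(\chi(x)+\chi(y))$. The assertions below hold for every sufficiently small $c'>0$ and then every sufficiently small $c>0$.

The coefficients of $\Omega_0$ jump only inside the removed tubes, so both forms are smooth and closed. The translation $z\mapsto z+1$ multiplies them by $\lambda^{-1}$. We will see that $\Omega$ has no zeros, so its kernel defines a foliation of $N$. Exchanging $x$ with $y$ and shifting $z$ by $1/2$ gives the same construction with $p,q$ exchanged and $(a,b,c)$ replaced by $(b,a/\lambda,c/\sqrt\lambda)$. We call this the {\em symmetry}.

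Let $E$ be the set where $x\in[-3/8,3/8]+\Z$. On the boundary of an $x$-tube around $z=0$,
\begin{equation}\label{dx}
\Omega(\partial_x)=aw(x)+c\lambda^{-z}\bigl(c'\chi'(x)-\rho'(x)\rho(y)\bigr)>0 .
\end{equation}
Indeed $\rho'(x)=0$ and $\chi'(x)>0$ on $E$, while off $E$ the function $w(x)$ has a positive lower bound. Let $\ell$ be the $x$-circle on this torus, and $m$ the meridian, counterclockwise in the $(y,z)$ plane. The periods of $\Omega$ are $2a$ on $\ell$ and $(\lambda-1)b=2pa$ on $m$. So $\Omega$ fibers the torus by circles of class $m-p\ell$. By the symmetry, $\Omega(\partial_y)>0$ on the boundary of each $y$-tube, which is fibered by circles of the analogous class $m'-q\ell'$.

Attach solid tori to $N$, fibered by meridian disks bounded by these circles. This defines a closed manifold $M$ with a foliation $\G$. Any two ways of making the attachment give the same $(M,\G)$ up to homeomorphism, by coning in each disk.

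\subsection*{The flows}

\begin{proposition}\label{flow}
The form $\Omega$ has no zeros. The foliation $\G$ is transverse to a flow $\Phi$ obtained from an Anosov flow $X$ of section 4 by Fried surgery on four closed orbits, none of them a vertex orbit. The new orbits have $p+2$ prongs.
\end{proposition}

\begin{proof}
Form $W$ using the integer $q$. For small $\delta>0$ change coordinates by an increasing diffeomorphism $\zeta=\zeta(z)$, with $\zeta(z+1)=\zeta(z)+2q$ and $\zeta(z)=\delta z$ for $|z|\leq3/8$. Then $W$ is $S\times[-1/2,1/2]$ with its ends glued, and the gluing is the identity outside the $y$-tubes. So $W$ is the union of $N$, the $x$-tubes, and four reglued $y$-tubes.

We start with a function $f$ which is not quite admissible. On rising bands let $f'>4$, with the zero at the middle height. On falling bands let $f=0$ for $y\in C$ and $f'<0$ elsewhere. The core $\{y=y_0,\ z=0\}$ of each $x$-tube, where $y_0\in1/2+\Z$, is then a closed orbit of $X$. In addition:
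\begin{equation}\label{signs}
h\,\rho(x)\rho(y)>0\ \text{ wherever }h\neq0,\qquad(y-y_0)\,h\geq0\ \text{ in the $x$-tubes}.
\end{equation}

\noindent\underline{Step 1} $-$ Extending $\Omega$ to the blown up $x$-tubes.

Let $H'(t)=w(t+1/2)$ for $|t|\leq1/2$ and $H'(t)=0$ otherwise. Let $r(z)$ be smooth and non increasing on $[-1/8,0]$, equal to $1$ near $-1/8$ and to $-z$ near $0$. On an $x$-tube minus its core put
$$\beta=d\Bigl[H\Bigl(\frac{y-y_0}{r(z)}\Bigr)\Bigr]\ \text{ for }z<0,\qquad\beta=0\ \text{ for }z\geq0.$$
This form is smooth and closed. Near the core it depends only on the polar angle in the $(y,z)$ plane, so it extends to the blow up of the core. By (\ref{ab}) the formula
$$\Omega_0=aw(x)\,dx+bw(y)\,dy+2pa\,\beta$$
extends $\Omega_0$, and hence $\Omega$, to the blown up tube. Inequality (\ref{dx}) holds throughout the tube. For $z<0$ we have, by (\ref{signs}),
\begin{equation}\label{beta}
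\beta(X)=H'\Bigl(\frac{y-y_0}{r}\Bigr)\Bigl(\frac{-\delta z\,u(x)}{r}-\frac{(y-y_0)\,h\,r'}{\delta r^2}\Bigr)\geq0 .
\end{equation}

\noindent\underline{Step 2} $-$ $\Omega(X)>0$ on $N$ and on the blown up $x$-tubes.

Work in the compact fundamental domain $|z|\leq1/2$. We use twice the following remark: if $F_1\geq0$ and $F_2$ are continuous on a compact set, and $F_2>0$ where $F_1=0$, then $F_1+tF_2>0$ for all small $t>0$.

On $E$ we have $u=0$, so $\Omega_0(X)\geq0$ by (\ref{beta}). Off $E$, and outside the $y$-tubes, we have $|z|\leq3/8$. There
$$\Omega_0(X)\geq aw(x)-\delta\lambda b\max w\max u .$$
Fix $\delta$ so small that this is positive. Then $\Omega_0(X)\geq0$, and its zeros lie in $E$.

On $E$, writing $\dot z=h/\zeta'(z)$ and $\kappa=\log\lambda$, we compute
$$\lambda^zX(\lambda^{-z}Q)=\kappa\dot z\,\rho(x)\rho(y)+c'\bigl[\nu\chi'(x)-\kappa\dot z\,(\chi(x)+\chi(y))\bigr].$$
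By (\ref{signs}) the first term is non negative, and it vanishes only where $h=0$. Such points do not lie over vertices, so there the bracket equals $\nu\chi'(x)>0$. By the remark the expression is positive on $E$ for small $c'$. By the remark again, $\Omega(X)>0$ for small $c$. In particular $\Omega$ has no zeros.

Now add $\epsilon f_1$ to $f$ on each falling band, where $f_1$ has compact support, vanishes at the middle height, and has $f_1'<0$ for $y\in C$. For small $\epsilon>0$ the new $f$ is admissible. The change in $X$ is $\epsilon$ times a smooth field which vanishes on the cores and so lifts to the blow up. By compactness $\Omega(X)>0$ still holds for small $\epsilon$. Now $X$ is Anosov by lemma \ref{anosov}.

\medskip
\noindent\underline{Step 3} $-$ The $y$-tubes.

Consider a reglued $y$-tube, say $1/4\leq x\leq3/4$, $3/8\leq z\leq5/8$ in the coordinates of the cover $S\times\R$ of $W$. The flow is tangent to its top and bottom faces, and carries $(1/4,y,z)$ to $(3/4,y-\zeta(z),z)$. The top face is attached to $N$ by $y\mapsto y+2qU(x)$. So the boundary of a disk $\{y=\text{const}\}$ has class $m'-q\ell'$. Therefore $\Omega$ has a primitive $D$ on the boundary of the universal cover of the tube, and $y\mapsto y+2$ adds $2b$ to $D$.

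Let $D_0(y,z)$ be the value of $D$ at the entry point $(1/4,y,z)$, and $D_1(y,z)$ its value at the corresponding exit point. Join these points by going up the entry face, along a flow line in the top face, and then within the exit face from $(y-\zeta(5/8),5/8)$ to $(y-\zeta(z),z)$. Read in $N$, this path can be taken with $y$ non decreasing, and it crosses the top face once. So the integral of $\Omega_0$ along it is at least $a/\lambda$. Hence $D_1>D_0$ for small $c$.

By step 2, $D$ increases along the flow lines in the top and bottom faces. Interpolating, we extend $D$ equivariantly to the interior so that it is continuous and strictly increasing on every flow segment. The level set $\{D=t\}$ projects homeomorphically along the flow to $\{D_0\leq t\leq D_1\}$. Both $D_0$ and $D_1$ are strictly increasing in $y$, so this is the disk between two disjoint graphs over the $z$ interval. Thus $D$ fibers the tube by disks which are transverse to $X$ and extend the foliation of $N$.

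\medskip
\noindent\underline{Step 4} $-$ The surgery.

By (\ref{dx}), a primitive of $\Omega$ fibers each blown up $x$-tube over $\R/2a\Z$. Each $x$-circle meets each fiber once, so the fibers are annuli. Their inner boundary circles have class $m-p\ell$ and are transverse to $X$ by step 2. Collapse these circles. The tube becomes a solid torus fibered by disks transverse to the quotient flow $\Phi$. Together with step 3, this identifies the resulting foliated manifold with $(M,\G)$.

It remains to count prongs. In one period a core crosses one rising band and one falling band. For a nonzero unstable vector along the core, (\ref{rec}) shows that $|\eta_n|$ is convex in $n$. It tends to $0$ as $n\to-\infty$, so it is non decreasing and never zero. Hence $\eta_{n+1}$ has the sign of $(2-f')\eta_n$, and $\eta_n$ changes sign exactly once per period.

The sign change occurs during a shear $(\eta,\theta)\mapsto(\eta-t\theta,\theta)$, $0\leq t\leq1$, which moves vectors across the $\zeta$ axis counterclockwise. So the unstable line turns by $+\pi$ per period. The trace of the unstable manifold on the blow up torus is therefore a single orbit, of class $2\ell+m$. It crosses each circle of class $m-p\ell$ in $p+2$ points.
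\end{proof}

\begin{lemma}\label{npf}
The flow $\Phi$ has no perfect fits.
\end{lemma}

\begin{proof}
Let $\Lambda=\Z a+\Z b$. It has rank two, because $\lambda+\lambda^{-1}=4pq+2$ makes $\lambda$ irrational. By (\ref{ab}), $\lambda b=b+2pa$ and $\lambda a=a+2q\lambda b$. So multiplication by $\lambda$ is an automorphism of $\Lambda$ which is the identity on $\Lambda/2\Lambda$.

Let $\alpha$ be a path in $\widehat N$ from a point over the vertex $(i,j)$ to a point over the vertex $(i',j')$. The function $A$ is constant on each component of $\widehat N\cap\{w(x)>0\}$. Each crossing of such a component contributes $\pm A\equiv a$ modulo $2\Lambda$ to the integral of $Aw(x)dx$. The same holds for $B$ and $y$. Hence
$$\int_\alpha\Omega_0\equiv(i'-i)a+(j'-j)b\pmod{2\Lambda}.$$
In particular this integral is not zero if the vertices are distinct.

Suppose $\Phi$ has perfect fits. By (F1) and lemma \ref{corner}, there are distinct vertex circles $\gamma,\gamma'$ with nonzero powers freely homotopic in $M$. Orient both by $z$. The class $dz$ extends to $M$, so the two exponents equal the same $n\neq0$. There is then a path $\alpha$ in $N$ with $\gamma^n\alpha\,\gamma'^{-n}\alpha^{-1}$ null homotopic in $M$.

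Lift this loop to $\widehat N$. The integral of $\Omega_0$ over it vanishes, since $\Omega_0$ has zero period on the filling slopes. As $\Omega_0$ vanishes on the vertex lines, that integral equals $(\lambda^{-n}-1)\int_\alpha\Omega_0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $c'$ and then $c$ small enough for both the construction above and its image under the symmetry. Proposition \ref{flow} and lemma \ref{npf} give two flows without perfect fits, transverse to the same $\G$. Their singular orbits have $p+2$ and $q+2$ prongs respectively. The flows are transitive, because volume preserving Anosov flows are, so $\G$ is taut. The manifold $M$ is aspherical and $\pi_1(M)$ is Gromov hyperbolic by (F4). By Perelman's geometrization theorem $M$ is hyperbolic.
\end{proof}

\section{Arbitrarily many transverse flows}

We slide stable separatrices past unstable ones, an idea used by B\'eguin, Bonatti and Yu \cite{BBY} to obtain many Anosov flows in a toroidal manifold. Here the slide preserves a foliation and a link of closed orbits. Branching along the link removes the tori.

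\begin{proof}[Proof of Theorem C]
Let $R=4n+2$, and let $T_0,T_1,T_2$ be copies of $(\R/2\Z)\times(\R/R\Z)$. For $0\leq j<n$ build a surface $S_j$ as follows.
\begin{itemize}
\item For $0\leq i\leq n$, slit $T_0$ and $T_1$ along the segment from $(-1/5,4i)$ to $(-1/10,4i+1)$, and glue them crosswise.
\item Slit $T_0$ and $T_2$ along the segment from $v_j=(1/10,4j+2)$ to $(1/5,4j+3)$, and glue them crosswise.
\item Do the same along the mirror images of all these slits under $x\mapsto1-x$.
\end{itemize}
The lower end of each slit is a positive vertex and the upper end a negative one. The bands of the first strip correspond to the intervals into which the separatrices cut the three circles $x=0$. On each circle the signs alternate. So the assumptions of section 4 hold. Let $W_j$ be the resulting manifold, with $q=1$.

By the mirror symmetry, every horizontal line at non integer height closes up after length $2$. Let $K_j$ be the union of those which cross $x=0$ at the following heights:
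$$-\tfrac12\ \text{ in }T_0;\qquad4i+\tfrac12,\ 4i+\tfrac32\ \ (0\leq i\leq n)\ \text{ in }T_1;\qquad-\tfrac12,\ 4j+\tfrac52\ \text{ in }T_2 .$$
Each band is crossed at most once by $K_j$. Choose an admissible $f$ vanishing at these crossings, and let $X_j$ be the Anosov flow of lemma \ref{anosov}. Then $K_j\times\{0\}$, together with the vertex orbit of $v_j$, is a link $\mathcal K_j$ of closed orbits.

Regard each band as an edge joining its two vertices. In each strip, the bands not crossed by $K_j$ form a path. In the first strip, $v_j$ divides this path into arms with $2j+2$ and $2(n-j)+1$ edges.

\medskip
\noindent\underline{Step 1} $-$ A common manifold and foliation.

Let $\psi$ be a diffeomorphism of the $y$-circle, supported in $(1,4n)$, which is translation by $4j$ near $[2,3]$. Apply $\psi$ on $T_2$ and the identity on $T_1$. On $T_0$ apply a family $\psi_x$ with the same support, equal to $\psi$ for $1/20\leq x\leq19/20$ and to the identity for $x\notin(0,1)$. This gives a diffeomorphism $S_0\to S_j$ which preserves $x$ and sends $K_0,v_0$ to $K_j,v_j$.

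It conjugates the Dehn twists defining $W_0$ to those defining $W_j$, up to an isotopy which preserves $x$ and is supported outside the strips. Perform this isotopy over an interval of $\zeta$ away from $0$. We obtain a diffeomorphism $(W_0,\mathcal K_0)\to(W_j,\mathcal K_j)$ preserving $x$ and $\zeta$.

Vertices of opposite signs have different $x$ coordinates. Choose a smooth function $\mu(x)$, vanishing outside the strips, whose value at each vertex is the sign of that vertex. The form $dx+\epsilon\mu(x)\,d\zeta$ is integrable. Its value on $X_j$ is $\nu+\epsilon\mu h$, which is positive for all $j$ if $\epsilon>0$ is small. The leaves over zeros of $\mu$ are compact, and the other leaves accumulate only on these. So it defines a depth one foliation, which our diffeomorphisms respect.

The meridians of $\mathcal K_0$ are non trivial in $\pi_1(W_0-\mathcal K_0)$, since their lifts link properly embedded lines in the universal cover of $W_0$. This group is residually finite \cite{He}. So there is a finite cover $M\to W_0$ branched along $\mathcal K_0$, with all branching indices at least two. The foliation lifts to a depth one foliation $\G$. The $X_j$ lift to transitive pseudo-Anosov flows $\Phi_j$ transverse to $\G$, whose singular orbits are those over $\mathcal K_j$. In particular $\G$ is taut.

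\medskip
\noindent\underline{Step 2} $-$ The periodic lozenges of $\Phi_j$.

Join the two vertices of a band by a segment and take its product with the $\zeta$-circle. This annulus is bounded by vertex orbits and is transverse to $X_j$ in its interior. The estimate in lemma \ref{anosov}, applied to half orbits, shows that $dy$ does not vanish on the stable or unstable directions there. So the induced foliations have no closed leaf in the interior, and each lift of the annulus projects onto a lozenge \cite{BF}. These lozenges occupy all four quadrants of each lifted vertex orbit.

The orbit space of $\Phi_j$ is a branched cover of that of $X_j$. If $K_j$ does not cross a band, the corresponding lozenges lift to lozenges. If $K_j$ crosses it, each corresponding quadrant upstairs contains a singular point whose leaves meet both sides of the quadrant. Such a quadrant contains no lozenge with the given corner \cite[Lemma 2.29]{BFM}. By lemma \ref{corner} there are no other periodic lozenges.

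Consider the graph whose edges are the periodic lozenges of $\Phi_j$ and whose vertices are their corners. We have shown that each component is of one of two kinds. It is either a finite path with no singular corner, or a finite star with singular center and arms of lengths $2j+2$ and $2(n-j)+1$. The even arm length is a conjugacy invariant and determines $j$. So the $\Phi_j$ are pairwise non conjugate.

Finally suppose $\pi_1(M)$ contains $\Z^2$. By (F7) some non trivial $g\in\Z^2$ has a fixed point in the orbit space of $\Phi_0$. By (F1) and the description above, its fixed set is finite. A finite index subgroup of $\Z^2$ then fixes a point, which is impossible because point stabilizers are cyclic. As $M$ is aspherical, it is hyperbolic by geometrization.
\end{proof}

{\footnotesize
\begin{thebibliography}{BBM}
\setlength{\itemsep}{0pt}
\bibitem[BF]{BF} T. Barbot and S. Fenley, {\em Pseudo-Anosov flows in toroidal manifolds}, Geom. Topol. 17 (2013).
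\bibitem[BBM]{BBM} T. Barthelm\'e, C. Bonatti and K. Mann, {\em Non-transitive pseudo-Anosov flows}, arXiv:2411.03586.
\bibitem[BFM]{BFM} T. Barthelm\'e, S. Frankel and K. Mann, {\em Orbit equivalences of pseudo-Anosov flows}, arXiv:2211.10505.
\bibitem[BM]{BM} T. Barthelm\'e and K. Mann, {\em Pseudo-Anosov flows: a plane approach}, arXiv:2509.15375.
\bibitem[BBY]{BBY} F. B\'eguin, C. Bonatti and B. Yu, {\em Building Anosov flows on $3$-manifolds}, Geom. Topol. 21 (2017).
\bibitem[BL]{BL} C. Bonatti and R. Langevin, {\em Un exemple de flot d'Anosov transitif transverse \`a un tore et non conjugu\'e \`a une suspension}, Ergodic Theory Dynam. Systems 14 (1994).
\bibitem[Ca]{Ca} D. Calegari, {\em Foliations with one-sided branching}, Geom. Dedicata 96 (2003).
\bibitem[CL]{CL} D. Calegari and I. Loukidou, {\em Zippers}, arXiv:2411.15610.
\bibitem[Do]{Do} C. Doering, {\em Persistently transitive vector fields on three-dimensional manifolds}, Pitman Res. Notes Math. 160 (1987).
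\bibitem[Fe1]{Fe1} S. Fenley, {\em Rigidity of pseudo-Anosov flows transverse to $\R$-covered foliations}, arXiv:0705.2735.
\bibitem[Fe2]{Fe2} S. Fenley, {\em Ideal boundaries of pseudo-Anosov flows and uniform convergence groups, with connections and applications to large scale geometry}, Geom. Topol. 16 (2012).
\bibitem[Fe3]{Fe3} S. Fenley, {\em Foliations with good geometry}, J. Amer. Math. Soc. 12 (1999).
\bibitem[Fe4]{Fe4} S. Fenley, {\em Quasigeodesic pseudo-Anosov flows in hyperbolic $3$-manifolds and connections with large scale geometry}, Adv. Math. 303 (2016).
\bibitem[Fe5]{Fe5} S. Fenley, {\em Pseudo-Anosov flows and incompressible tori}, Geom. Dedicata 99 (2003).
\bibitem[Fr]{Fr} D. Fried, {\em Transitive Anosov flows and pseudo-Anosov maps}, Topology 22 (1983).
\bibitem[GL]{GL} D. Gabai and L. Q. Li, {\em Finiteness of Anosov and pseudo-Anosov flows on hyperbolic $3$-manifolds}, arXiv:2610.24190.
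\bibitem[He]{He} J. Hempel, {\em Residual finiteness for $3$-manifolds}, Ann. of Math. Stud. 111 (1987).
\bibitem[Hu]{Hu} J. Huang, {\em Depth-one foliations, pseudo-Anosov flows and universal circles}, arXiv:2410.07559.
\bibitem[LMT]{LMT} M. Landry, Y. Minsky and S. Taylor, {\em Simultaneous universal circles}, arXiv:2412.06986.
\bibitem[LT]{LT} M. Landry and S. Taylor, {\em The Transverse Finiteness Conjecture for pseudo-Anosov flows via universal circles}, arXiv:2611.33320.
\bibitem[Me]{Me} G. Meigniez, {\em Bouts d'un groupe op\'erant sur la droite II}, T\^ohoku Math. J. 43 (1991).
\bibitem[Se]{Se} J. Selgrade, {\em Isolated invariant sets for flows on vector bundles}, Trans. Amer. Math. Soc. 203 (1975).
\bibitem[Th]{Th} W. Thurston, {\em On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988).
\end{thebibliography}}

\end{document}
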